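\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Or}{\mathrm{O}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{quest}[theorem]{Question}

\title[Totally geodesic 3-manifolds in link complements in $S^4$]{An elementary obstruction to closed totally geodesic 3-manifolds in hyperbolic link complements in $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cusped hyperbolic 4-manifold, link complement, totally geodesic hypersurface}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chu and Reid that four hyperbolic link complements of $2$-tori in $S^4$ have no closed embedded totally geodesic hypersurface. The same proof applies to all $1171$ Ratcliffe--Tschantz manifolds and to their orientation covers.
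\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Deciding which closed $3$-manifolds embed smoothly in $S^4$ is a long-standing problem \cite[Problem 3.20]{Kir}. Chu and Reid \cite{CR1,CR2} studied a geometric version, in which the $3$-manifold is required to be totally geodesic in a hyperbolic link complement of $2$-tori in $S^4$.

The link complements they consider come from the census of Ratcliffe and Tschantz \cite{RT}, which lists $1171$ cusped hyperbolic $4$-manifolds of Euler characteristic $1$. Write $N_n$ for the $n$-th manifold on the list and, when it is non-orientable, $W_n$ for its orientation double cover. Ivan\v{s}i\'c \cite{I} showed that $W_{1011}$ is a link complement of $2$-tori in $S^4$. Ivan\v{s}i\'c, Ratcliffe and Tschantz \cite{IRT} found eleven more complements of tori and Klein bottles among the $W_n$, and those with $n=23,71,1091,1092$ involve only tori. Closed embedded orientable totally geodesic hypersurfaces were excluded from $W_{1011}$, and from the $22$ orientable census manifolds, in \cite{CR1}. Our purpose is to give a simple proof of the main result of \cite{CR2}.

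\begin{theorem}[Chu--Reid]\label{main}
None of $W_{23}$, $W_{71}$, $W_{1091}$, $W_{1092}$ contains a closed embedded totally geodesic hyperbolic $3$-manifold.
\end{theorem}

The proof in \cite{CR2} first shows that such a $3$-manifold must miss certain $3$-dimensional cross-sections. This step uses the classification of the circles associated to Fuchsian subgroups of the Picard group, and computer calculations in five explicit subgroups. A contradiction then comes from Basmajian's collar theorem and the minimality of the volume of the Weeks manifold.

We work directly in dimension four and need none of these ingredients. Let $\Lambda$ be the group of integral isometries of the hyperboloid model of $\H^4$, and $\Lambda(2)$ its congruence subgroup of level two (see \S\ref{recap}). All that we use about the manifolds is that their groups satisfy the hypothesis of the next theorem.

\begin{theorem}\label{general}
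Let $\Gamma<\Lambda$ be a torsion-free subgroup containing the square of every element of $\Lambda(2)$. Then $\H^4/\Gamma$ contains no closed embedded totally geodesic hyperbolic $3$-manifold, orientable or not. In particular, this holds for every $N_n$ and every $W_n$.
\end{theorem}

The strategy is as follows. In a suitable upper half-space model, $\Gamma$ contains every $\Lambda$-conjugate of a translation of length $4$. So if a hyperplane covers a closed embedded hypersurface, all of its $\Lambda$-translates are hemispheres of radius at most $2$. However, any such hemisphere can be enlarged by a factor of at least $8/7$, using one translation and one inversion from $\Lambda$.

The bound on the radius by a parabolic translation is folklore (see \cite[\S 2.1]{JR}), and it is combined with normality, in dimension three, in \cite[\S 4]{CR2}. Translating and inverting is the classical method of reduction theory. Our coordinates, and the idea of reducing by means of a nearby lattice point, follow Conway's treatment of a Lorentzian lattice in \cite{Con}. What we add is Lemma \ref{three}, which shows that in dimension four these ideas suffice on their own.

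There are side-pairings of the ideal $24$-cell that give manifolds outside the census (see \cite[\S 1]{CR1}), which suggests the following.

\begin{quest}
Can a hyperbolic $4$-manifold glued from a single regular ideal $24$-cell contain a closed embedded totally geodesic hypersurface?
\end{quest}

\section{Recap from \texorpdfstring{\cite{RT}}{Ratcliffe and Tschantz}}\label{recap}

Let $J=x_1^2+x_2^2+x_3^2+x_4^2-x_5^2$, and take $\H^4$ to be the sheet of $J=-1$ on which $x_5>0$. Then $\Lambda=\Or^+(J,\Z)$ is the group of automorphisms of $\Z^5$ that preserve $J$ and this sheet, and $\Lambda(2)$ is the normal subgroup acting trivially on $\Z^5/2\Z^5$. Let $K\cong(\Z/2\Z)^4$ be the subgroup of $\Lambda(2)$ generated by the sign changes of $x_1,\dots,x_4$.

We recall how the census manifolds are constructed in \cite{RT}; a summary is given in \cite[\S\S 2--3]{IRT}. Each is $\H^4/G$ for a torsion-free subgroup $G<\Lambda(2)$ with $\Lambda(2)=GK$. The group $G$ is generated by the side-pairings $k_Sr_S$ of a $K$-invariant regular ideal $24$-cell. Here $r_S$ is the reflection in the side $S$, and $k_S\in K$ depends only on the $K$-orbit of $S$.

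\begin{lemma}\label{squares}
The group of each $N_n$, and of each $W_n$, contains the square of every element of $\Lambda(2)$.
\end{lemma}

\begin{proof}
For $k\in K$ we have $k(k_Sr_S)k^{-1}=k_{kS}r_{kS}$, so $K$ normalizes $G$. Hence $G$ is normal in $\Lambda(2)=GK$, as is also noted in \cite[\S 3.1]{CR1}, and $\Lambda(2)/G$ is a quotient of $K$. Thus all squares lie in $G$. They preserve orientation, so they also lie in the group of the orientation cover.
\end{proof}

This reduces Theorem \ref{main}, and the last sentence of Theorem \ref{general}, to the first assertion of Theorem \ref{general}.

\section{The group \texorpdfstring{$\Lambda$}{Lambda} in the upper half-space}\label{model}

Introduce coordinates $(y,a,b)\in\R^3\times\R\times\R$ by
\[
(x_1,\dots,x_5)=(y_1+a,\ y_1+b,\ y_2,\ y_3,\ y_1+a+b).
\]
Since $a=x_5-x_2$, $b=x_5-x_1$ and $y_1=x_1+x_2-x_5$, this is a change of basis of $\Z^5$. In the new coordinates $J=|y|^2-2ab$, and $\H^4$ is the sheet on which $a,b>0$. We identify the upper half-space $\{(z,h):z\in\R^3,\ h>0\}$ with $\H^4$ by the standard isometry
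\begin{equation}\label{uhs}
(z,h)\longmapsto \frac1h\Bigl(z,\ 1,\ \frac{|z|^2+h^2}{2}\Bigr).
\end{equation}
Let $D=\{p\in\Z^3: p_1+p_2+p_3\text{ is even}\}$.

\begin{lemma}\label{elements}
The group $\Lambda$ contains the inversion and the translations
\[
\sigma(z,h)=\frac{2(z,h)}{|z|^2+h^2},\qquad T_p(z,h)=(z+p,h)\quad(p\in D).
\]
Moreover, $T_{(2,0,0)}\in\Lambda(2)$.
\end{lemma}

\begin{proof}
Under \eqref{uhs} these isometries are the linear maps
\[
\sigma(y,a,b)=(y,b,a),\qquad
T_p(y,a,b)=\bigl(y+ap,\ a,\ b+p\cdot y+\tfrac12|p|^2a\bigr).
\]
They and their inverses are integral, because $|p|^2$ is even for $p\in D$. When $p=(2,0,0)$, the map $T_p$ is the identity modulo $2$.
\end{proof}

\section{Enlarging hemispheres}\label{spheres}

A hyperplane $H$ of $\H^4$ is either a hemisphere or vertical. Its \emph{radius} $r(H)$ is its Euclidean radius in the first case, and $\infty$ in the second. If $H$ has centre $c\in\R^3$ and radius $R<\infty$, then $\sigma H$ has equation $(|c|^2-R^2)(|z|^2+h^2)-4c\cdot z+4=0$. Completing the square gives
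\begin{equation}\label{invert}
r(\sigma H)=\frac{2R}{\bigl|\,|c|^2-R^2\bigr|},
\end{equation}
where the right side is read as $\infty$ if $|c|=R$.

\begin{lemma}\label{three}
For every $c\in\R^3$ and $0<R\le 2$ there is $p\in D$ with
\[
\bigl|\,|c-p|^2-R^2\bigr|\le \tfrac74 .
\]
\end{lemma}

\begin{proof}
The lattice $D$ is preserved by its own translations and by sign changes of the coordinates. Subtract from $c$ a point of $D$ whose last two coordinates are nearest integers to $c_2,c_3$, and whose first coordinate is a nearest integer to $c_1$ of the required parity. After changing signs, we may then assume that $0\le c_1\le 1$ and $0\le c_2,c_3\le\frac12$.

Let $m_0,m_1,m_2$ be the squared distances from $c$ to the points $(0,0,0)$, $(0,1,1)$, $(0,2,0)$ of $D$. Then
\begin{align*}
m_0&\le \tfrac32, & m_1-m_0&=2-2c_2-2c_3\in[0,2],\\
m_2&\ge \tfrac94, & m_2-m_1&=2-2c_2+2c_3\in[1,3].
\end{align*}
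So every number in $[0,m_2]$ is within $\frac32$ of some $m_i$. If instead $m_2<R^2\le4$, then $R^2-m_2\le 4-\frac94=\frac74$.
\end{proof}

\begin{prop}\label{large}
For every hyperplane $H$ of $\H^4$ there is $g\in\Lambda$ with $r(gH)>2$.
\end{prop}

\begin{proof}
Suppose that $H$ has centre $c$ and radius $R\le2$, and choose $p$ as in Lemma \ref{three}. Then $\sigma T_{-p}\in\Lambda$ by Lemma \ref{elements}, and \eqref{invert} gives $r(\sigma T_{-p}H)\ge\frac87R$. After finitely many such steps the radius exceeds $2$ (it may be $\infty$).
\end{proof}

\section{Ruling out closed embedded totally geodesic hypersurfaces}\label{proof}

\begin{proof}[Proof of Theorems \ref{general} and \ref{main}]
Suppose that $M$ is a closed embedded totally geodesic $3$-manifold in $\H^4/\Gamma$. Its preimage in $\H^4$ is a $\Gamma$-invariant union of disjoint hyperplanes. Let $H$ be one of them, and use Proposition \ref{large} to choose $g\in\Lambda$ with $R=r(gH)>2$. Put $\tau=T_{(4,0,0)}$. Since $T_{(2,0,0)}\in\Lambda(2)\triangleleft\Lambda$, the hypothesis on $\Gamma$ gives
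\[
\gamma:=g^{-1}\tau g=\bigl(g^{-1}T_{(2,0,0)}\,g\bigr)^2\in\Gamma .
\]

If $R<\infty$, then $gH$ and $\tau gH$ are hemispheres of radius $R$ whose centres are at distance $4<2R$. They are therefore distinct and they meet. The same is then true of $H$ and $\gamma H$, a contradiction.

If $R=\infty$, then $gH$ contains points $(z,h)$ with $h$ arbitrarily large, and $\tau$ moves such a point a hyperbolic distance at most $4/h$. So the non-trivial element $\gamma\in\Gamma$ moves points of $H$ by arbitrarily small amounts. This is impossible, because the injectivity radius of $\H^4/\Gamma$ has a positive lower bound on the compact set $M$.

This proves the first assertion of Theorem \ref{general}. By Lemma \ref{squares} it applies to every $N_n$ and every $W_n$, and Theorem \ref{main} follows.
\end{proof}

\begin{rem}
The planar analogue of Lemma \ref{three} fails for every constant below $2$. Indeed, take $c=(-1,0)$ and $R^2=3$. For each $p\in\Z^2$ with even coordinate sum we have $|c-p|^2\equiv1\pmod 4$, and so $\bigl||c-p|^2-R^2\bigr|\ge2$. After division by $1+i$, this is the circle $\mathcal{C}_{6,3}$ that has to be excluded case by case in \cite[\S 5]{CR2}. This explains why the problem is easier in the $4$-manifold than in its cross-sections.
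\end{rem}

\end{document}
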